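# Weyl points in static optical lattices: semimetals without synthetic gauge fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Weyl semimetal can be realized for ultracold atoms in one internal state using only a static, scalar optical potential. No tilt, Raman coupling or periodic driving is needed. We give two explicit lattices, each with four Weyl points, the fewest that time-reversal symmetry allows. In the first, made by four beams of one frequency, they are the only contacts between the two lowest bands. In the second, they have exactly the same energy, and no other state has that energy. Both statements are proved for the full continuum Schrödinger operator, for all sufficiently deep lattices.

---

Weyl's equation for massless chiral fermions [1] reappears in band theory wherever two bands of a three-dimensional crystal touch conically. Such Weyl points are monopoles of Berry curvature and give rise to Fermi arcs on surfaces [2,3]. They have been observed in TaAs [4] and in photonic crystals [5]. Their physics is cleanest in an *ideal* Weyl semimetal, whose Fermi surface consists of the Weyl points and nothing else.

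For ultracold atoms, Dubček *et al.* [6] showed that laser-assisted tunneling in a tilted cubic lattice yields a time-averaged tight-binding Hamiltonian with four Weyl points at one energy. Later proposals used other Raman-assisted lattices [7] or shaking [8]. A band with two Weyl points was realized with Raman-induced spin-orbit coupling [9], and a driven version has been proposed to give unpaired nodes [10]. All these schemes rely on periodic driving or on optical coupling of internal states, and both are sources of heating. Here we show that neither is necessary.

The closest earlier work on static lattices is by Mañes [11]. He listed the space groups that force spinless Weyl points at symmetric momenta and suggested optical lattices as an application. He also found numerically a semimetal in a four-site tight-binding model with group $I4_122$, but gave no optical potential. For continuum Schrödinger operators, proofs have covered two-dimensional Dirac points [12] and threefold crossings [13,14]. Drouot and Lyman [14] noted that no such operator with twofold Weyl points had been produced, and suggested breaking parity. Lyman and Weinstein [15] recently gave the first example by adding a *magnetic vector potential*. Their theorem is local and does not exclude other states at the Weyl energy. Our results need no vector potential and control the whole Brillouin zone. To our knowledge, they are the first proof that an operator $-\nabla^2+V$ is a Weyl semimetal.

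We start from a square array of tubes along $z$, with spacing $a$. In units of $a/\pi$ for length and $\hbar^2\pi^2/2ma^2$ for energy,

$$H=-\nabla^2+s^2(\sin^2x+\sin^2y)+\epsilon W(x,y,z),\tag{1}$$

where $W$ is real and periodic. Let $e(\theta)$ be the lowest band of $-\partial_x^2+s^2\sin^2x$, with $\theta$ the Bloch phase per site. Its width is known [16]:

$$e(\pi)-e(0)=4J[1+o(1)],\qquad J\equiv\frac{4}{\sqrt\pi}\,s^{3/2}e^{-2s}.\tag{2}$$

Throughout, limits refer to $s\to\infty$, and $c$ denotes positive constants independent of $s$. The bands of $H$ are $E_1(\mathbf k)\le E_2(\mathbf k)\le\cdots$.

A Weyl point is a twofold degeneracy whose Hamiltonian linearizes to $E_W+\mathbf u\cdot\mathbf p+\sum p_iv_{ij}\sigma_j$ with $\det v\ne0$. Its chirality is $\operatorname{sign}\det v$. It is of type I if $|\mathbf u\cdot\mathbf p|<|\mathbf p\,v|$ for all $\mathbf p\neq0$.

Time reversal pairs nodes of equal chirality at $\pm\mathbf k$. No node can lie at $\mathbf k\equiv-\mathbf k$, where two of the three Pauli coefficients are even in $\mathbf p$. Since the chiralities sum to zero [17], a static scalar Weyl semimetal has at least four nodes [3].

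Our first lattice is

$$W_1=\sin x\cos y\cos2z+\cos x\sin y\sin2z.\tag{3}$$

It bends each tube into a helix, with neighbors half a turn out of phase. Its periods are $(\pi,0,\pi/2)$, $(0,\pi,\pi/2)$ and $(0,0,\pi)$, and it has the screw symmetry $(x,y,z)\to(-y,x,z+\pi/4)$. The space group is $I4_122$, as in Mañes' model.

Four beams with wave vectors $(\pm1,0,1)$ and $(0,\pm1,-1)$ produce this potential exactly. Take the divergence-free field $\mathbf E=e^{iz}\mathbf F+e^{-iz}\mathbf G$ with

$$\begin{aligned}\mathbf F&=\big(-i\sin\chi\cos(x-\chi),\ \sin x,\ -\sin\chi\sin(x-\chi)\big),\\ \mathbf G&=\big(\sin y,\ \tan\chi\cos y,\ i\tan\chi\sin y\big).\end{aligned}$$

Then $\mathbf F\cdot\mathbf G^*=\tan\chi\,(\sin x\cos y-i\cos x\sin y)$, so

$$|\mathbf E|^2=\sin^2x+\sin^2y+2\tan\chi\,W_1+\text{const}.$$

A scalar, blue-detuned light shift therefore gives Eq. (1) with $\epsilon=2s^2\tan\chi$. As in any four-beam lattice, drifts of the beam phases only translate the pattern [18]. Related chiral patterns are used in holographic lithography [19].

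Our first result is the following. *Let $W=W_1$ and $\epsilon=J^\alpha$, with $0<\alpha<1$ fixed. For all sufficiently large $s$, the two lowest bands touch at exactly four points,*

$$\mathbf k=\pm(0,0,1+q_W),\quad\pm(1,0,1),\qquad q_W=2J[1+o(1)].\tag{4}$$

*They are type-I Weyl points, and the two pairs have opposite chiralities. Let $E_-\le E_+$ be the energies of the pairs and $r(\mathbf k)$ the distance to the nearest node. Then, for all $\mathbf k$,*

$$E_1\le E_+-c\Lambda r,\qquad E_2\ge E_-+c\Lambda r,\tag{5}$$

*where $\Lambda=J^{1+\alpha+o(1)}$ and $E_+-E_-\le J^{2-o(1)}$.*

With one fermion per cell, the Fermi level lies between $E_-$ and $E_+$. The whole Fermi surface is then within an exponentially small distance $J^{1-\alpha-o(1)}$ of the nodes.

Our second lattice removes even these small pockets. It is

$$W_2=(3+\cos x)\cos2z+(3+\cos y)\cos x\sin2z,\tag{6}$$

with periods $2\pi$, $2\pi$ and $\pi$ along the axes. This is a sum of seven sinusoids, each of which can be made by a phase-stabilized pair of far-detuned beams.

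*Let $W=W_2$ and $\epsilon=\lambda J$, with $0<\lambda<\sqrt2$ fixed. For all sufficiently large $s$, the fourth and fifth bands touch at exactly four points $(\pm k_1,\pm k_2,1)$, where $\cos^2\pi k_j\to\lambda^2/2$. They are type-I Weyl points with one common energy $E_W$, and for all $\mathbf k$,*

$$E_4\le E_W-cJr,\qquad E_5\ge E_W+cJr.\tag{7}$$

With four fermions per cell, the Fermi surface is exactly four points. The energy scale is $J$, as in the driven scheme of Ref. [6].

To derive these results, write $\mathbf k=(\theta_1/\pi,\theta_2/\pi,1+q)$ with $|q|\le1$. Let $u_\theta$ be the normalized Bloch function of $e(\theta)$. At $\epsilon=0$ and small $q$, the lowest states are

$$|n,\nu\rangle=u_{\theta_1+\pi\nu_1}(x)\,u_{\theta_2+\pi\nu_2}(y)\,e^{i(q+n)z},\qquad n=\pm1,\quad\nu_j\in\{0,1\}.\tag{8}$$

All eight belong to $\mathbf k$ in the second lattice. In the first, only $|{+},(0,0)\rangle$ and $|{-},(1,1)\rangle$ do. We need three facts, which are proved in the Appendix. Fix $1/2<\beta<1$ and set $\eta=e^{-2\beta s}=J^{\beta+o(1)}$.

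First, there is a constant $\rho>0$ such that, for $|q|,|\epsilon|\le\rho$, the lowest two (or eight) bands are *exactly* the eigenvalues of a Hermitian matrix

$$M=\operatorname{diag}\big[e(\theta_1+\pi\nu_1)+e(\theta_2+\pi\nu_2)+(q+n)^2\big]+\epsilon\langle n,\nu|W|n',\nu'\rangle+\epsilon^2R.\tag{9}$$

It is analytic, is $2\pi$-periodic in each $\theta_j$, and has the symmetries of $H$. Apart from an additive constant in $M$, the Fourier coefficients of $e^{im\cdot\theta}$ in $M$, in $R$ and in their $q$ derivatives are $O(\eta^{|m_1|+|m_2|})$.

Second, the following expansions hold and may be differentiated in $\theta$:

$$\begin{aligned}e(\theta)&=\bar e-2J[1+o(1)]\cos\theta+O(\eta^2),\\ C(\theta)\equiv\langle u_\theta|\cos x|u_{\theta+\pi}\rangle&=1+o(1),\\ S(\theta)\equiv\langle u_\theta|\sin x|u_{\theta+\pi}\rangle&=-i\kappa\sin\theta+O(\eta^2),\qquad\kappa=J^{1+o(1)}>0.\end{aligned}\tag{10}$$

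Third, Weyl points survive small corrections. Let $M_\infty(p)$ be a smooth Hermitian $2L\times2L$ matrix on a compact three-dimensional region. Suppose it has $L$ positive and $L$ negative eigenvalues, except at finitely many interior points, which are zero-energy Weyl points with $\mathbf u=0$. Then, for every smooth Hermitian matrix close enough to $M_\infty$ in the $C^1$ norm, bands $L$ and $L+1$ touch once near each such point and nowhere else. Each contact is a type-I Weyl point of unchanged chirality. In a fixed ball around it, the two bands move down and up from its energy by at least $c$ times the distance. Outside these balls they lie below $-c$ and above $c$.

Consider the first lattice, and write $M=d_0+\mathbf d\cdot\boldsymbol\sigma$. At $\epsilon=0$ its two bands cross on a whole surface, $q\approx J(\cos\theta_1+\cos\theta_2)$. The helical term couples them through

$$d_x-id_y=\tfrac{\epsilon}{2}\big[S(\theta_1)C(\theta_2)-iC(\theta_1)S(\theta_2)\big]+\epsilon^2R_{+-}.$$

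We set $\Lambda=\epsilon\kappa/2$ and choose $\beta$ with $2\beta>1+\alpha$ and $\alpha+\beta>1$. Then both $\eta^2$ and $\epsilon^2\eta$ are $o(\Lambda)$.

Symmetry removes the large parts of $R$. Under $(\theta_1,\theta_2)\to(\theta_2,-\theta_1)$, the screw leaves $d_0$ and $d_z$ unchanged and multiplies $d_x-id_y$ by $i$. Hence $d_x$ and $d_y$ are odd in $\theta$ and have zero average. Time reversal exchanges the two basis states. Combined with the screw, it shows that $(\theta,q)\to(\theta+(\pi,\pi),-q)$ preserves $d_0$ and reverses $d_z$. The $\theta$-average of $d_0$ is therefore even in $q$, while its first harmonics and the average of $d_z$ are odd in $q$.

The Fourier bounds now give, for a constant $E_0$,

$$\begin{aligned}d_0&=E_0+O(q^2+\eta^2),\\ d_z&=2q-2J[1+o(1)](\cos\theta_1+\cos\theta_2)+O(\eta^2+\epsilon^2\eta+\epsilon^2|q|),\\ d_x-id_y&=-\Lambda(\sin\theta_2+i\sin\theta_1)+o(\Lambda).\end{aligned}\tag{11}$$

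They also give

$$\partial_\theta d_0=O(\eta|q|+\eta^2),\quad\partial_qd_0=O(|q|+\eta),\quad\partial_\theta d_z=O(\eta),\quad\partial_qd_z=2+o(1),$$

and the last error in Eq. (11) remains $o(\Lambda)$ after one derivative in $\theta$ or $q$.

Since $\partial_qd_z>0$, we can use $t=d_z/\Lambda$ as a coordinate in place of $q$. For $|t|\le1$ we have $q=O(\eta)$, $\partial q/\partial\theta=O(\eta)$ and $\partial q/\partial t=O(\Lambda)$. Therefore, in the $C^1$ norm,

$$\frac{M-E_0}{\Lambda}\ \longrightarrow\ -\sin\theta_2\,\sigma_x+\sin\theta_1\,\sigma_y+t\,\sigma_z.\tag{12}$$

The limit has four untilted nodes, at $t=0$ and $\theta\in\{0,\pi\}^2$, with chirality $\cos\theta_1\cos\theta_2$. By the third fact, $M$ has exactly four type-I nodes in this region. They lie at the same $(\theta,t)$, because $d_x$ and $d_y$ are odd and periodic.

At $\theta=(0,0)$ and $(\pi,\pi)$, Eq. (11) gives $q=\pm2J[1+o(1)]$. At $(\pi,0)$ and $(0,\pi)$, the two symmetries force $q=0$; these are the symmetry-enforced points of Ref. [11]. Modulo reciprocal vectors this is Eq. (4). All four energies equal $E_0+O(\eta^2)$ for every $\beta<1$, which gives the bound on $E_+-E_-$.

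It remains to exclude other states. For $|t|\ge1$, Eq. (11) gives $|q|\le|d_z|+O(\eta)$, so $|d_0-E_0|=O(d_z^2+\eta^2)$. This is at most $|d_z|/2$ when $|q|\le\rho_1$, for a small enough constant $\rho_1$. In that region $E_1\le E_0-\Lambda/2$ and $E_2\ge E_0+\Lambda/2$.

For $\rho_1\le|q|\le1$, the axial energies $(1\mp|q|)^2$ alone put $E_1$ below $E_0-c$ and $E_2$ above $E_0+c$. Tunneling and $\epsilon W$ shift these levels by only $o(1)$. Finally, $\mathbf k$ is a uniformly Lipschitz function of $(\theta,t)$, so Eq. (5) follows.

For the second lattice, set $q=Jt$ and let the Pauli matrices $\sigma$, $\tau$ and $\mu$ act on $n$, $\nu_1$ and $\nu_2$. By Eqs. (9) and (10), $(M-2\bar e-1)/J$ converges in $C^1$, for bounded $t$, to

$$M_\infty=2t\sigma_z-2\cos\theta_1\,\tau_z-2\cos\theta_2\,\mu_z+\tfrac\lambda2(3+\tau_x)\sigma_x+\tfrac\lambda2(3+\mu_x)\tau_x\sigma_y.\tag{13}$$

This matrix is built by twice stacking layers with alternating masses, an idea adapted from the multilayers of Ref. [20].

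To analyze one stacking step, let $A$ and $\Gamma$ be anticommuting Hermitian matrices with $\Gamma^2=1$. Let $\tau$ act on a new two-dimensional factor, and define

$$B=A+\tfrac\lambda2(3+\tau_x)\Gamma-2\cos\theta\,\tau_z.$$

In the eigenbasis of $\tau_x$, the diagonal blocks of $B$ are $A+2\lambda\Gamma$ and $A+\lambda\Gamma$, and the off-diagonal blocks are scalars. Hence

$$\det B=\det\big[A^2+2\lambda^2-4\cos^2\theta+\lambda\Gamma A\big].\tag{14}$$

The last term is anti-Hermitian and commutes with the Hermitian remainder. So $B$ is singular exactly when $A$ is singular and $\cos^2\theta=\lambda^2/2$.

In that case $\ker B$ is spanned by the vectors $w\otimes\xi_\pm$ with $Aw=0$ and $\Gamma w=\pm w$. Here $\xi_\pm$ is the null spinor of $\pm\frac\lambda2(3+\tau_x)-2\cos\theta\,\tau_z$. Its Bloch vector is $(-\frac13,0,\pm\frac{4\cos\theta}{3\lambda})$, so we can take $\langle\xi_+|\xi_-\rangle=\frac13$. For variations $\delta A$ that anticommute with $\Gamma$, the linearization on $\ker B\cong\ker A$ is then

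$$\delta B=\tfrac13\,\delta A+\frac{4\sin2\theta}{3\lambda}\,\delta\theta\,\Gamma.\tag{15}$$

Apply this first with $A=2t\sigma_z$ and $\Gamma=\sigma_x$. Apply it again with the result as $A$, with $\Gamma=\tau_x\sigma_y$, and with $\mu$ as the new factor. The outcome is Eq. (13). In the Brillouin zone $|\theta_j|\le\pi/2$, the matrix $M_\infty$ is thus singular at exactly four points, given by $t=0$ and $\cos^2\theta_j=\lambda^2/2$.

On each two-dimensional kernel, the second $\Gamma$ anticommutes with $\sigma_z$ and $\sigma_x$, so it acts as $\pm\sigma_y$. The linearization is

$$\tfrac29\,t\,\sigma_z+\frac{4\sin2\theta_1}{9\lambda}\,\delta\theta_1\,\sigma_x\pm\frac{4\sin2\theta_2}{3\lambda}\,\delta\theta_2\,\sigma_y,$$

which is an untilted Weyl cone. Elsewhere $M_\infty$ has four eigenvalues of each sign, because this holds for large $t$ and the set where it is invertible is connected.

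The third fact, applied on $|t|\le20$, gives exactly four type-I nodes of $H$. For $20J\le|q|\le1$, the bound $\|\epsilon W_2\|\le8\sqrt2J$ and Eq. (10) give

$$E_4\le2\bar e+1-|q|+17J,\qquad E_5\ge2\bar e+1+2|q|-17J,$$

so this region is gapped.

The mirrors $x\to-x$ and $y\to-y$ are exact symmetries of $H$ and permute the four nodes. The nodes therefore have exactly the same energy and alternating chiralities. The product of both mirrors with time reversal sends $q\to-q$ at fixed $\theta$, which pins each node to $q=0$. This proves the second result.

In both lattices each node is a unit monopole of Berry curvature, and its existence needs no symmetry. A perturbation $\delta V$ with the lattice periods changes $M$ and its derivatives by $O(\|\delta V\|_\infty)$. The four nodes thus persist for $\|\delta V\|_\infty<c\Lambda$ in the first lattice and for $\|\delta V\|_\infty<cJ$ in the second. In the second lattice they remain at one energy as long as the mirrors are preserved. Increasing $\lambda$ moves them together, and for $\lambda>\sqrt2$ Eq. (14) shows that a gap opens.

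The detection methods proposed in Ref. [6] apply without a drive. In the four-beam lattice, a condensate accelerated from rest along $z$ runs directly into the node at $(0,0,1+q_W)$. It should emerge in the second band, whereas a slow trajectory that misses the nodes stays in the first, as observed for Dirac points [21]. In the second lattice the nodes project to four distinct points of a surface normal to $z$. The usual argument [2] then predicts Fermi arcs between them, although we have not analyzed continuum surface states.

In conclusion, a static scalar potential is enough to make a Weyl semimetal with the minimal number of nodes, and to make it exactly ideal. The proofs use neither time averaging nor an uncontrolled tight-binding truncation. They are asymptotic, however, and we have not computed the smallest depth at which they apply. The four-beam lattice has the simpler optics but the smaller energy scale $\Lambda$. It remains open whether the two *lowest* bands of such a lattice can be exactly ideal.

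## Appendix

*Reduction to a finite matrix.* We use the complex-momentum method [22]. A Bloch function at $\mathbf k$ is a sum of components $e^{i(q+n)z}\phi(x,y)$ with $n$ odd, where $\phi$ has phases $\theta_j+\pi\nu_j$ per site. All $(n,\nu)$ occur in the second lattice. In the first, $\nu_1=\nu_2\equiv(n-1)/2 \pmod 2$. Here $W$ may be any bounded real function with the periods of the lattice. Norms of components are taken over one site, $|x|,|y|\le\pi/2$.

Choose $\beta<\beta'<1$ and a smooth odd function $f$ with

$$f(x+\pi)=f(x)+1,\qquad f=0\ \text{ on }[-\delta,\delta],\qquad0\le f'\le\frac{|\sin x|}{2\beta'}.$$

Such a function exists for small $\delta<\pi/4$, because the last bound integrates to $1/\beta'>1$ over a period. Removing the factor $e^{i[\theta_1f(x)+\theta_2f(y)+qz]}$ turns $H$ into

$$h_x(\theta_1)+h_y(\theta_2)+(-i\partial_z+q)^2+\epsilon W,\qquad h(\theta)=(-i\partial+\theta f')^2+s^2\sin^2x.$$

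This operator has a fixed domain and is analytic in all parameters. For $|\operatorname{Im}\theta|\le2\beta s$,

$$\operatorname{Re}\langle u,h(\theta)u\rangle\ge\big\|\partial\big(e^{if\operatorname{Re}\theta}u\big)\big\|^2+s^2\langle u,\tilde V u\rangle,\qquad\tilde V=\sin^2x-4\beta^2f'^2.$$

On one site, $\tilde V$ is a single well: it is at least $(1-\beta^2/\beta'^2)\sin^2x$, and it equals $\sin^2x$ on $[-\delta,\delta]$.

We use the standard single-well results [23] for $-\partial^2+s^2\tilde V$ with Neumann ends. Its two lowest eigenvalues are $e_*=s+o(s)$ and $3s+o(s)$. Its even ground state and the derivative of that state are $O(e^{-cs})$ for $|x|\ge\delta/2$. Let $g$ be this ground state, cut off smoothly and evenly to $[-\delta,\delta]$ and normalized. Uniformly in the strip,

$$\begin{aligned}\|(h(\theta)-e_*)g\|&=o(1),\\ \operatorname{Re}\langle u,(h(\theta)-e_*)u\rangle&\ge s\big(\|u\|^2-|\langle g,u\rangle|^2\big)-o(1)\|u\|^2.\end{aligned}\tag{A1}$$

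For real $\theta$ it follows that $e(\theta)=e_*+o(1)$ and that higher bands lie above $e_*+s-o(1)$. We fix the phase of $u_\theta$ by $\langle g,u_\theta\rangle>0$, and then $\|u_\theta-g\|=o(1)$.

Let $P$ project onto the trial states $g(x)g(y)e^{inz}$ in the allowed components with $n=\pm1$. Set $Q=1-P$ and $E_*=2e_*+1$. Take complex $|q|,|\epsilon|\le2\rho$, with $\rho$ a small constant. By Eq. (A1), also applied to $h(\theta)^\dagger=h(\bar\theta)$, the operator $H-E_*$ differs from $Q(H-E_*)Q$ by an operator of norm $O(\rho)+o(1)$.

On the range of $Q$, the real part of $H-E_*$ is at least $7$. Indeed, a transverse excitation costs $s$, and $|n|\ge3$ costs $8-O(\rho)$. A Neumann series therefore bounds the resolvent of $H-E_*$ on the circle $|\zeta|=3$. The corresponding spectral projection $\Pi_\epsilon$ is analytic and satisfies $\|\Pi_\epsilon-P\|=O(\rho)+o(1)$, and $(H-E_*)\Pi_\epsilon$ is uniformly bounded. For real parameters, the rest of the spectrum lies above $E_*+6$.

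For projections with $\|\Pi-\Pi'\|<1$, the operator

$$U(\Pi,\Pi')=\big[\Pi\Pi'+(1-\Pi)(1-\Pi')\big]\big[1-(\Pi-\Pi')^2\big]^{-1/2}$$

is invertible and maps the range of $\Pi'$ onto that of $\Pi$. It is unitary when both projections are orthogonal [24]. Put $U=U(\Pi_\epsilon,\Pi_0)\,U(\Pi_0,P)$, and let $M$ be the matrix of $U^{-1}HU$ in the trial states. Then $M-E_*$ is analytic and uniformly bounded.

A shift $\theta_j\to\theta_j+2\pi$ conjugates $H$ by $e^{2\pi if}$, which equals $1$ on the trial states. So $M$ is periodic. Shifting the contours to $|\operatorname{Im}\theta_j|=2\beta s$, and using Cauchy's estimates in $q$ and $\epsilon$, gives the Fourier bounds.

For real parameters, $U(\Pi_0,P)$ maps the trial states to the states (8). The first-order term of $U(\Pi_\epsilon,\Pi_0)$ is $\epsilon[\partial_\epsilon\Pi_\epsilon,\Pi_0]$, which has no block within the range of $\Pi_0$. This gives Eq. (9). Every symmetry used in the text holds for all $\epsilon$ and permutes the trial states up to phases, so $M$ inherits it.

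*One-dimensional matrix elements.* Apply the reduction to the test potentials $W=2\cos x\cos2z$ and $W=2\sin x\cos2z$. It shows that the nonzero harmonics of $e$, $C$ and $S$ are $O(\eta^{|m|})$. Since $u_\theta(-x)=u_{-\theta}(x)=\overline{u_\theta(x)}$, the functions $e$ and $C$ are even in $\theta$, and $S$ is odd. Also $C\to1$, because $u_\theta-g\to0$ and $g$ concentrates at $x=0$. With Eq. (2), this gives Eq. (10) with $\kappa=iS(\pi/2)=O(\eta)$. It remains to bound $\kappa$ from below.

Let $\varphi=\operatorname{Re}u_{\pi/2}$. Parity and the Bloch condition give $\operatorname{Im}u_{\pi/2}(x)=\varphi(\pi-x)$, together with $\varphi'(0)=\varphi(\pi)=0$. Hence

$$\kappa=4\int_0^{\pi/2}\varphi(x)\,\varphi(\pi-x)\sin x\,dx.\tag{A2}$$

Any eigenfunction on $[0,\pi]$ with these boundary conditions extends by reflection to a sum of Bloch waves with $\theta=\pm\pi/2$. Its energy is thus at least $e(\pi/2)$. So $\varphi$ is the ground state of that problem and is positive on $[0,\pi)$.

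The function $w=-\varphi'/\varphi-s\sin x$ obeys

$$w'=w^2+2sw\sin x+e(\pi/2)-s\cos x\ \ge\ w^2-s\qquad\text{when }w\ge0.$$

Suppose $w\ge2\sqrt s$ somewhere in $[0,3\pi/4]$. From there on $w'\ge3w^2/4$, so $w$ diverges within a distance $2/(3\sqrt s)<\pi/4$. This contradicts the positivity of $\varphi$. Therefore $\varphi'/\varphi\ge-s\sin x-2\sqrt s$ on $[0,3\pi/4]$.

Since $\langle g,\varphi\rangle\to1$, we have $\varphi\ge c$ at some point of $[0,\delta]$. Integrating from that point gives

$$\varphi(x)\ge c\,e^{-s(1-\cos x)-3\pi\sqrt s/2}\qquad\text{for }\pi/4\le x\le3\pi/4.$$

Equation (A2) then yields $\kappa\ge c\,e^{-2s-3\pi\sqrt s}$. As $\kappa=O(\eta)$ for every $\beta<1$, we obtain $\kappa=J^{1+o(1)}$.

*Stability of the nodes.* Near a node $p_0$ of $M_\infty$, the two middle eigenvalues are separated from the others. The operator $U$ reduces them to a $2\times2$ matrix $b_0(p)+\mathbf b(p)\cdot\boldsymbol\sigma$, which depends continuously on the original matrix in the $C^1$ norm. For $M_\infty$ itself, at $p_0$, we have $b_0=0$, $\mathbf b=0$, $\nabla b_0=0$ and $\nabla\mathbf b=v$.

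Fix $\gamma$ much smaller than the least singular value of $v$. On a small enough ball, every sufficiently close matrix has $|\nabla b_0|\le\gamma$ and $\|\nabla\mathbf b-v\|\le\gamma$, with $\mathbf b(p_0)$ as small as we wish. The map $p\mapsto p-\mathbf b(p)v^{-1}$ is then a contraction of the ball, so $\mathbf b$ has a unique zero $p_1$ there. Moreover,

$$|\mathbf b(p)|-|b_0(p)-b_0(p_1)|\ge c\,|p-p_1|,$$

and $\det\nabla\mathbf b$ keeps its sign. Outside the balls, the eigenvalues of $M_\infty$ are bounded away from zero, and so are those of any nearby matrix. This proves the third fact.
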